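# When Can Interference Be Ignored? Demand Diversion and the Price of Debiasing in Platform Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

An A/B test on a platform with limited inventory is biased, because both arms book from the same listings. Johari, Li, Murthy and Weintraub showed that the bias can be harmless for launch decisions when listings are identical, the market is stationary, and treatment moves booking probabilities in one direction. We drop all three restrictions and study large markets with substitutable listing types, time-varying demand, and arbitrary treatments.

There are three findings. First, the regret of the naïve launch decision is at most the *diversion*: the smaller of the direct gains and the direct losses in bookings, summed over listing types and times. With $K$ identical listings in steady state, the regret is $O(K^{-1/2})$ for every treatment. With two types, the decision can be wrong even if treatment raises every valuation. Second, diversion is the exact obstruction. Whenever it is positive and the market has some slack, no analysis of the experiment can determine the sign of the global treatment effect. Moreover, no scheme for assigning treatment, adaptive or not, estimates that effect consistently in all markets. Third, we give a design that also hides some listings and declines some requests. Under it, the ordinary difference in means is $\sqrt n$-consistent in every market, with explicit confidence intervals. We bound the bookings that any consistent design can retain, and ours attains the bound when the effect on each type keeps its sign over time.

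## 1 Introduction

Platforms for lodging, rides and freelance work use A/B tests to decide which features to launch. Customers are randomized, and the difference in means (DM) between the arms is taken as an estimate of the *global treatment effect* (GTE), the change in bookings from giving the feature to everyone. The arms share one stock of listings, so this estimate is biased.

Johari, Li, Murthy and Weintraub [1] asked whether the bias affects the decision. They study a stationary market with identical listings, and *sign-consistent* treatments, which shift the booking probability the same way in every state. There the naïve t-test controls false positives and compares favorably with unbiased estimation. They leave open heterogeneous listings, nonstationarity, partial debiasing, and other designs. These cases are common: a ranking change favors some listings over others, and demand varies over time. *For a general market and treatment, when can the naïve decision be trusted, and what can be done when it cannot?*

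Our answer uses a quantity that the experiment itself measures. Split the DM estimate by the type of listing booked and by time. Let $D_+$ be the total of the positive pieces and $D_-$ the total size of the negative pieces. The DM estimator converges to $D_+-D_-$. We call $\mathsf{Div}=\min(D_+,D_-)$ the *diversion*.

The *first* contribution is that *the naïve decision has regret at most* $\mathsf{Div}$, *for every treatment* (Section 4). The reason is that the GTE lies in $[-D_-,D_+]$. Sign-consistency turns out to be neither necessary nor sufficient for a correct decision. It can be dropped for large stationary markets with identical listings, and it does not protect the platform once there are two types.

The *second* contribution is a converse: *when there is diversion, no estimator can determine the sign of the GTE* (Section 5). Under a slack condition, there are markets with positive and negative GTE whose experimental records are exponentially close in total variation. If the effect on each type keeps its sign over time, the whole interior of $[-D_-,D_+]$ is compatible with the data. The naïve decision is then minimax-regret among rules that do not randomize in the limit.

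The *third* contribution is *a design that removes the bias* (Section 6). We first show that assigning treatment more cleverly cannot do so. The *reserve design* instead shows each arm the inventory that it would have faced on its own. With $n$ customers, the DM estimator then has error $O_p(n^{-1/2})$, for treatments of any size and without a model of customer choice. The design gives up some bookings, and we prove a lower bound on this price that holds for all consistent designs.

Section 2 reviews earlier work and Section 3 sets up the model. Sections 4–6 state the results, and Section 7 discusses their limits. Appendix A develops two perturbation lemmas, and Appendix B contains the remaining proofs.

## 2 Related work

**Interference in marketplaces.** Our model is a nonparametric, time-varying version of the mean-field model of [2]. Two-sided randomization [2, 3] and the double diagonal estimator [4] reduce bias but do not remove it in balanced markets. Small perturbations identify marginal effects in equilibrium [5, 6]. The difference-in-Q's estimator [7] and its nonstationary extension [8] approximate the GTE to first order in the treatment. Switchbacks [9] need a horizon that is long relative to the mixing time. Our horizon is fixed and our treatments need not be small.

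**Designs that separate the arms.** Budget-split and inventory-split designs [10, 11] give each arm its own share of the supply. They recover the GTE if half a market behaves like a whole one, which fails when customers value selection. The reserve design shows each arm a market of full size. Its closest antecedent is the estimator of Bright, Delarue and Lobel [12], which rescales each arm's demand and re-solves a known matching program. We borrow the rescaling. Here the allocation rule is unknown, so the rescaled markets must be run live on the same physical listings.

**Decisions under interference.** Besides [1], sign errors in pricing experiments are studied in [13]. Delarue and Lobel [14] find minimax static linear estimators under bounded network interference. Our lower bounds apply to all estimators, and those of Section 5 hold market by market. Partial identification and minimax regret follow Manski [15].

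**Techniques.** The linear estimates in Appendix A are standard for compartmental systems [16], and the stochastic approximation follows Kurtz [17]. One-unit couplings like the one behind Proposition 4.1 are familiar from online allocation.

## 3 Experiments and decisions with heterogeneous listings

We write $\|\cdot\|$ for the $\ell_1$ norm and its induced matrix norm, $u^\pm$ for positive and negative parts, and $\circ$ for the coordinatewise product.

### 3.1 The platform

**Listings.** There are $K$ listings, of which $\kappa_jK$ have type $j\in\{1,\dots,J\}$. A booked type-$j$ listing is released after an independent exponential time with rate $\tau_j\in[\tau_*,\tau^*]$, where $\tau_*>0$.

**State.** Let $X_j(t)$ count the booked listings of type $j$, so that $X(t)/K\in\mathcal X=\prod_j[0,\kappa_j]$. Initially $X(0)=\lfloor Kx_{\rm init}\rfloor$.

**Customers.** Arrivals on $[0,T]$ are Poisson with rate $K\lambda(t)$, where $0<\lambda_*\le\lambda(t)\le\lambda^*$. Put
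$$\ell=\int_0^T\lambda\,dt,\qquad n=K\ell,\qquad \langle f\rangle=\frac1\ell\int_0^T\lambda f\,dt.$$
A customer in arm $z\in\{0,1\}$ who sees state $x$ at time $t$ requests type $j$ with probability $p_{z,j}(t,x)$, and otherwise leaves. Thus $\|p_z\|\le1$, and $p_{z,j}=0$ when $x_j=\kappa_j$. Customer heterogeneity is averaged into $p_z$. Until Section 6, every request becomes a booking.

**Assumption 3.1 (Substitutes).** Each $p_z$ is measurable in $t$ and continuously differentiable in $x$. Its Jacobian in $x$ has nonnegative off-diagonal entries, nonpositive column sums, and norm bounded by some $L<\infty$.

In words, removing a listing can push customers toward other types, but cannot raise the total booking probability. Mixtures of multinomial logit models satisfy this. A *market* is a pair $(p_0,p_1)$ satisfying Assumption 3.1, with the other primitives held fixed. Nothing relates $p_1$ to $p_0$. Limits are taken as $K\to\infty$.

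### 3.2 Estimand, estimator and decision rule

**Mean-field paths.** For $a\in[0,1]$, let $p_a=ap_1+(1-a)p_0$, and let $x^a$ solve
$$\dot x=\lambda(t)p_a(t,x)-\tau\circ x,\qquad x(0)=x_{\rm init}.$$
The bookings along a path $y$ are given by the linear functional
$$\mathcal B(y)=\mathbf 1\cdot\big(y(T)-y(0)\big)+\int_0^T\tau\cdot y\,dt .$$
It is monotone among paths with the same starting point.

**Estimand.** Let $b^z(t)=p_z(t,x^z(t))$ and $\rho_z=\langle\|b^z\|\rangle=\mathcal B(x^z)/\ell$. The estimand is $\mathsf{GTE}=\rho_1-\rho_0$. Its exact counterpart $\mathsf{GTE}_K$ is the difference in expected bookings between global treatment and global control, divided by $n$. The two differ by $o(K^{-1/2})$ (Lemma A.2), so either can be used in the limit theorems.

A market is *stationary* if $\lambda,p_0,p_1$ do not depend on $t$. Each $x^a$ then converges to a unique fixed point (Lemma A.1(a)). The steady-state GTE is the limit of $\mathsf{GTE}$ as $T\to\infty$.

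**Customer randomization.** Each customer is treated independently with probability $a\in(0,1)$. Let $N_z$ be the number of customers in arm $z$, and $\bar Y(z)$ the fraction of them who make a request (zero if $N_z=0$). The DM estimator is $\widehat{\mathsf{GTE}}=\bar Y(1)-\bar Y(0)$.

**Decision rule.** The *naïve rule* launches when $\widehat{\mathsf{GTE}}$ exceeds a fixed multiple of its usual two-sample standard error. The *regret* is $\mathsf{GTE}^-$ if the platform launches, and $\mathsf{GTE}^+$ if it does not.

**Definition 3.1 (Diversion).** The direct effects are $\Delta(t)=(p_1-p_0)(t,x^a(t))\in\mathbb R^J$. Set
$$D_\pm=\Big\langle\sum_j\Delta_j^\pm\Big\rangle,\qquad \mathsf{ADE}=D_+-D_-,\qquad \mathsf{Div}=\min(D_+,D_-).$$

The DM estimator restricted to one type and one time window converges to the average of $\Delta_j$ over that window. Refining the windows recovers $D_\pm$, so diversion can be estimated from an ordinary experiment.

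## 4 The regret of the naïve decision

### 4.1 General markets

**Theorem 4.1.** *In every market, $\widehat{\mathsf{GTE}}\to^p\mathsf{ADE}$, and*
$$\mathsf{GTE}=\Big\langle\sum_jw_j\Delta_j\Big\rangle\quad\text{for some weights}\quad w_j(t)\in[w_*,1],\qquad w_*=\frac{\tau_*}{\tau_*+\lambda^*L}.$$
*Hence $-D_-\le\mathsf{GTE}\le D_+$, and the limiting expected regret of the naïve rule is at most $\mathsf{Div}$. If $\mathsf{Div}=0$, then $\mathsf{GTE}$ and $\mathsf{ADE}$ have the same sign.*

The weights lie in $[0,1]$ because one extra booking displaces at most one later booking. This fact needs no limit. The next statement holds even when every listing is its own type.

**Proposition 4.1.** *For every $K$ there are functions $w_j(t,X)\in[0,1]$ such that, along the experiment,*
$$\mathsf{GTE}_K=\mathbb E\Big\langle\sum_jw_j(t,X(t))\,(p_{1,j}-p_{0,j})(t,X(t)/K)\Big\rangle .$$

### 4.2 Identical listings

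With one type in steady state, $\Delta$ is a single number, so there is no diversion. This suggests that sign-consistency is unnecessary in large markets. We confirm it in the finite model of [1] with independent holding times, without any smoothness.

**Theorem 4.2.** *Consider $K$ identical listings with release rate $\tau$ each, and arrival rate $K\lambda$. Let $p_0(k),p_1(k)$ be arbitrary nonincreasing functions of the number $k$ of booked listings, vanishing at $k=K$. Let $\mathsf{GTE}_{ss}$ be the exact steady-state GTE, and $\mathsf{ADE}_{ss}$ the mean of $p_1-p_0$ in the experiment's steady state. Then*
$$-\mathsf{ADE}_{ss}^--\varepsilon_K\le\mathsf{GTE}_{ss}\le\mathsf{ADE}_{ss}^++\varepsilon_K,\qquad \varepsilon_K=\frac{2\tau}{\lambda\sqrt K}\Big(1+\frac1{\sqrt a}+\frac1{\sqrt{1-a}}\Big).$$

Following the sign of $\mathsf{ADE}_{ss}$ therefore loses at most $\varepsilon_K$, whatever the treatment. The sign-inconsistent examples of [1] are not covered: they use a constant total release rate, and typically only a few listings are booked.

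### 4.3 Sign-consistency does not suffice

The conclusion of [1] suggests that its findings may extend to the mean-field logit model when treatment raises all valuations. They do not.

**Example 4.1.** Take $\kappa=(0.7,0.3)$, $\tau=(1,1)$ and $\lambda=1.6$. Let $s=\kappa-x$ be the vacancies. A customer with valuations $v$ requests type $j$ with probability $v_js_j/(1+v\cdot s)$. Three quarters of customers have $v=(10,0)$ in both arms. The rest have $v=(0,10)$ under control and $v=(100,10)$ under treatment. Treatment raises the booking probability whenever $s_1>0$, so $\mathsf{ADE}>0$.

Under control, the steady state is $s=(0.1,0.1)$, with booking rates $(0.6,0.2)$. Under treatment it is $s=(0.05,0.2)$, with booking rates $(0.4+0.25,\ 0.1)$. The steady-state GTE is $(0.75-0.8)/1.6=-1/32$. Flexible customers take listings that the others need. By continuity, the reversal persists if all valuations increase strictly.

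## 5 The limits of debiasing by estimation

We now ask whether a better analysis of the same experiment could improve on Theorem 4.1. The experiment's *record* consists of all arrivals, assignments, states, requests and releases.

**Definition 5.1 (Twins).** A market $(p_0',p_1')$ is a *twin* of $(p_0,p_1)$ if, for some $r>0$, the two agree whenever $\|x-x^a(t)\|_\infty\le r$.

We need some slack in booking probabilities and in capacity. Without it, a sign can be known for trivial reasons, for example when every control customer books.

**Assumption 5.1 (Headroom).** For some $\eta>0$, all $t$, and all $j$,
$$\sum_k\max_zp_{z,k}(t,x^a(t))\le1-\eta,\qquad x^a_j(t)+\int_0^te^{-\tau_j(t-u)}\lambda(u)|\Delta_j(u)|\,du\le\kappa_j-\eta .$$

**Theorem 5.1.** *Consider any market satisfying Assumption 5.1.*

*(a) For each twin, the two laws of the record are within total variation distance $C(1+T)e^{-cK}$. The constants $C,c>0$ depend only on $r,J,L$ and the bounds on $\lambda$ and $\tau$.*

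*(b) The GTEs of its twins form a subinterval of $[-D_-,D_+]$. This subinterval contains a negative value if and only if $D_->0$, and a positive value if and only if $D_+>0$.*

*(c) If each $\Delta_j(t)$ keeps one sign over time, the closure of the subinterval is $[-D_-,D_+]$.*

*For a stationary market started at the experiment's fixed point, with headroom for all $t\ge0$, (b) and (c) also hold for the steady-state GTE and stationary twins.*

Theorems 4.1 and 5.1 give a dichotomy. If $\mathsf{Div}=0$, the naïve rule is already correct in the limit. If $\mathsf{Div}>0$, no test can distinguish some beneficial twin from some harmful one. In the stationary case, this remains true over horizons as long as $e^{cK/2}$. The exponential variance bound in [1] concerns unbiased estimators, whereas this result covers partial debiasing too.

**Corollary 5.1.** *In the setting of Theorem 5.1(c), evaluate a procedure by the supremum over twins of its limiting (limsup) expected loss.*

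*(a) Every decision rule has regret at least $\mathsf{Div}/2$. If its launch probability tends to $0$ or $1$, its regret is at least $\mathsf{Div}$, which the naïve rule attains.*

*(b) Every estimator has absolute error at least $(D_++D_-)/2$, which $\widehat{\mathsf{GTE}}/2$ attains.*

## 6 Debiasing by design

### 6.1 Assigning treatment is not enough

A *design* uses the record so far, and its own randomness, to choose each customer's arm. It may also hide available listings from her and decline her request. A hidden listing affects choice as a booked one does, so the customer sees a state $\xi\ge X/K$. A declined customer leaves. The design may know every primitive except $p_0$ and $p_1$.

We also allow a design to mix the arms within one display, as listing-side and two-sided randomization do. In that case we require only that the choice probabilities be determined by the assignment, $p_0(t,\xi)$ and $p_1(t,\xi)$.

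**Theorem 6.1.** *There are a market with $\mathsf{GTE}=0$ and two markets with $\mathsf{GTE}\ne0$ with the following property. For every design that never hides a listing, and every test of $\mathsf{GTE}=0$, one of the two alternatives gives*
$$\limsup_{K\to\infty}\,(\text{false positive probability}+\text{false negative probability})\ge\tfrac12 .$$
*In particular, no such design admits an estimator that is consistent in all markets.*

This includes switchbacks, gradual rollouts and adaptive designs. The difficulty is that the platform occupies one state at each time, while the GTE depends on demand at two.

### 6.2 The reserve design

The platform keeps a *reserve* $H^z_j\ge0$ for each arm and type. Reserves start at zero and decay according to $\dot H^z_j=-\tau_jH^z_j$. Each arrival is handled as follows.

1. Assign the customer to an arm $z$ by a fair coin.
2. For each $j$, hide $\lfloor H^z_j\rfloor$ available type-$j$ listings, or all of them if there are fewer.
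3. If she requests type $j$ and $H^{1-z}_j\ge1$, accept. Add 1 to $H^z_j$ and subtract 1 from $H^{1-z}_j$.
4. If she requests type $j$ and $H^{1-z}_j<1$, decline. Add 2 to $H^z_j$.

In effect, an arm may book only listings that the other arm cannot see. Consider the *virtual state* $V^z=X+H^z$. A request from arm $z$ raises $V^z_j$ by two and leaves $V^{1-z}$ unchanged. Each arm receives half the customers and counts each request twice, so $V^z/K$ follows the global path $x^z$.

We keep the DM estimator, counting declined requests as requests. Let $R$ be the total number of releases, let $v(\rho)=\rho\max(\rho,1-\rho)$, and set
$$\widehat{\mathrm{Var}}=\frac{v(\bar Y(1))}{N_1}+\frac{v(\bar Y(0))}{N_0}+\frac R{(N_0+N_1)^2}.$$
When the request rates are at most $1/2$, the first two terms are the usual plug-in variance estimate.

**Theorem 6.2.** *Under the reserve design, the following hold in every market.*

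*(a) $\mathbb E|\widehat{\mathsf{GTE}}-\mathsf{GTE}|\le C\sqrt{J/K}$, where $C$ depends only on $L$, $T$ and the bounds on $\lambda$ and $\tau$.*

*(b) $\sqrt n\,(\widehat{\mathsf{GTE}}-\mathsf{GTE})\Rightarrow\mathcal N(0,\sigma^2)$ and $n\widehat{\mathrm{Var}}\to^p\bar\sigma^2$, where*
$$\sigma^2\le\bar\sigma^2\le2v(\rho_0)+2v(\rho_1)+\min(\rho_0,\rho_1)+\|x_{\rm init}\|/\ell .$$
*Thus normal confidence intervals based on $\widehat{\mathrm{Var}}$ have asymptotic coverage at least their nominal level.*

*(c) The fraction of customers who are declined converges in probability to a limit no larger than $\frac12\langle\|b^1-b^0\|\rangle$. Accepted bookings per customer converge to a limit no smaller than $\langle\sum_j\min(b^0_j,b^1_j)\rangle$.*

Part (a) gives consistency whenever $J=o(K)$ with $L$ bounded. In part (b), the variance bound involves neither $J$ nor $L$. For small booking rates and a long horizon, it is at most about $5/4$ of the variance of an A/B test without interference. By part (c), a treatment that changes bookings little causes few declines.

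It is conjectured in [1] that no design avoids exponential variance for unbiased estimation. Our estimator is only asymptotically unbiased, so we do not settle that statement. Theorem 6.2 does show that valid inference need not pay such a cost.

### 6.3 The price of consistency

The reserve design keeps the physical state below both virtual states. Every consistent design must do the same. Write $\wedge$ for the coordinatewise minimum, and define
$$\rho_\wedge=\mathcal B(x^0\wedge x^1)/\ell .$$

**Theorem 6.3.** *Suppose a design admits an estimator that is consistent for $\mathsf{GTE}$ in all markets. Then, in each market with $\sup_{z,t,x}\|p_z\|<1$, its accepted bookings per customer are at most $\rho_\wedge+o_p(1)$.*

*The reserve design attains $\rho_\wedge$ whenever each $b^1_j-b^0_j$ keeps one sign over time. In every market, $0\le\min(\rho_0,\rho_1)-\rho_\wedge\le\mathsf{Div}$.*

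Diversion thus bounds two costs: the regret from ignoring interference, and the unavoidable shortfall below the worse arm from removing it.

## 7 Conclusion

A platform can measure diversion from the experiment it already runs. If diversion is negligible, so is the regret of the naïve decision. If it is not, further analysis of the same data cannot settle the sign without further assumptions, but the reserve design can. Several questions remain.

**Shape restrictions.** Our lower bounds range over all smooth substitutable demand, as [1] ranges over all monotone booking probabilities. A parametric model or a known curvature bound permits extrapolation and can narrow the interval in Theorem 5.1.

**Implementation.** The reserve design uses the type partition and the release rates. It also assumes that being declined does not alter later demand. We do not know whether its guarantees can be matched by hiding alone, or when all listings are distinct. Its price may exceed the lower bound when effects change sign over time.

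**Other outcomes and holding times.** We count bookings and assume exponential holding times. Revenue and general holding times would need different bounds on the weights.

## A Perturbations of substitutable demand

Call a measurable matrix function $G(t)$ *admissible* if it has nonnegative off-diagonal entries, nonpositive column sums, and norm at most $\lambda^*L$. Integrating the Jacobian along a segment in $\mathcal X$ gives
$$\lambda(t)\big(p_a(t,y)-p_a(t,x)\big)=G(t)(y-x)$$
with $G$ admissible. We call $G$ the *secant matrix*.

**Lemma A.1.** *Let $G$ be admissible, let $A=G-\mathrm{diag}(\tau)$, and let $\Phi(t,s)$ be the fundamental matrix of $\dot e=Ae$. Suppose $e(t)=e(0)+\int_0^tAe\,du+m(t)$, where $m$ is right-continuous, has bounded variation, and $m(0)=0$.*

*(a) $\Phi(t,s)$ has nonnegative entries, and $\|\Phi(t,s)\|\le e^{-\tau_*(t-s)}$.*

*(b) $\mathcal B(e)=(w(0)-\mathbf 1)\cdot e(0)+\int_0^Tw\cdot dm$, where $w(s)\in[w_*,1]^J$ depends only on $G$.*

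*(c) With $C_1=1+(\lambda^*L+\tau^*)/\tau_*$,*
$$\|e(t)\|\le e^{-\tau_*(t-s)}\|e(s)\|+C_1\sup_{s\le u\le t}\|m(u)-m(s)\| .$$

*Proof.* The matrix $A+(\lambda^*L+\tau^*)I$ is nonnegative, so the series for its fundamental matrix gives $\Phi\ge0$. The column-sum condition gives
$$\partial_t\,\mathbf 1^\top\Phi\le-\tau^\top\Phi\le-\tau_*\mathbf 1^\top\Phi ,$$
which proves (a).

Substitute $e(t)=\Phi(t,0)e(0)+\int_0^t\Phi(t,s)\,dm(s)$ into $\mathcal B$. This gives the identity in (b), with
$$w(s)^\top=\mathbf 1^\top\Phi(T,s)+\int_s^T\tau^\top\Phi(t,s)\,dt .$$
Integrating the first inequality above shows $w\le\mathbf 1$. Also $\Phi_{jj}(t,s)\ge e^{-(\lambda^*L+\tau_j)(t-s)}$, so $w_j\ge\tau_j/(\tau_j+\lambda^*L)\ge w_*$.

For (c), put $m_s=m-m(s)$. Then
$$e(t)=\Phi(t,s)e(s)+m_s(t)+\int_s^t\Phi(t,u)A(u)m_s(u)\,du,$$
and (a) applies. ∎

We use two standard facts about a martingale $M$ started at zero.

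- **Bernstein's inequality** [18]. If its jumps are at most $b$ in size and its predictable variation is at most $V$, then $\mathbb P(\sup|M|\ge\varepsilon)\le2\exp\{-\varepsilon^2/(2V+2b\varepsilon/3)\}$.
- **Central limit theorem** [17, Theorem 7.1.4]. Suppose that along a sequence the jump bounds tend to zero, and the continuous predictable variations converge in probability, at each $t$, to a continuous deterministic $V(t)$. Then $M(T)\Rightarrow\mathcal N(0,V(T))$.

**Lemma A.2.** *Fix $a\in[0,1]$ and write $x=x^a$. Suppose*
$$y(t)=y(0)+\int_0^t\big(\lambda p_a(u,\xi(u))-\tau\circ y(u)\big)\,du+m(t),$$
*where $\xi\in\mathcal X$, $\|\xi-y\|\le2J/K$, and $\|y(0)-x_{\rm init}\|\le J/K$. Suppose $m$ is a martingale of bounded variation with jumps at most $2/K$, and that the predictable variations of its coordinates grow at total rate at most $(2\lambda^*+\tau^*)/K$.*

*(a) $\mathbb E\sup_t\|y-x\|^2\le CJ/K$, with $C$ as in Theorem 6.2(a).*

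*(b) For $r>0$, $\mathbb P(\sup_t\|y-x\|>r)\le C(1+T)e^{-cK}$, with $C,c$ as in Theorem 5.1(a).*

*(c) For a fixed market, there is a deterministic $w(t)\in[w_*,1]^J$ such that*
$$\mathbb E\Big|\mathcal B(y)-\mathcal B(x)-\int_0^Tw\cdot dm\Big|=o(K^{-1/2}).$$

*Proof.* Let $e=y-x$, and let $G$ be the secant matrix between $x$ and $\xi$. On each sample path, $e$ satisfies Lemma A.1 with forcing $m+\int G(\xi-y)$. The last integrand has norm at most $2\lambda^*LJ/K$.

The Cauchy–Schwarz and Doob inequalities give $\mathbb E\sup\|m\|^2\le4J(2\lambda^*+\tau^*)T/K$. Since $J\le K$, Lemma A.1(c) proves (a).

Iterating Lemma A.1(c) over unit intervals bounds $\sup\|e\|$ by $O(J/K)$ plus a constant times the largest oscillation of $m$ on one such interval. Bernstein's inequality and a union bound prove (b).

For (c), take instead the deterministic matrix $G=\lambda\nabla p_a(t,x(t))$. The forcing is now $m+\int Q$, where
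$$\|Q(t)\|\le\lambda^*\omega_t(\|\xi-x\|)\,\|\xi-x\|+2\lambda^*LJ/K .$$
Here $\omega_t\le2L$ is the modulus of continuity of the Jacobian at time $t$. By (a), $\sqrt K\|\xi-x\|$ is bounded in $L^2$. Cauchy–Schwarz and dominated convergence give $\sqrt K\int\mathbb E\|Q\|\,dt\to0$. Now apply Lemma A.1(b). ∎

The lemma applies to customer randomization with $y=\xi=X/K$, including $a=0$ and $a=1$. Expected bookings equal $K\,\mathbb E\mathcal B(y)$, so (c) gives $\mathsf{GTE}_K=\mathsf{GTE}+o(K^{-1/2})$.

## B Proofs

### B.1 Section 4

*Proof of Theorem 4.1.* Counts differ from their compensators by $O_p(\sqrt K)$. Lemma A.2(a) therefore gives $\bar Y(z)\to^p\langle\|p_z(t,x^a)\|\rangle$, and hence $\widehat{\mathsf{GTE}}\to^p\mathsf{ADE}$.

For $z\in\{0,1\}$, let $e=x^z-x^a$, and let $G^z$ be the secant matrix of $p_z$ between these paths. Then $e(0)=0$ and
$$\dot e=(G^z-\mathrm{diag}(\tau))e+(z-a)\lambda\Delta. \tag{1}$$
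Lemma A.1(b) gives $\mathcal B(e)/\ell=(z-a)\langle w^z\cdot\Delta\rangle$. Subtracting the two cases proves the representation, with $w=(1-a)w^1+aw^0$. The bounds and the sign statement follow.

The standard error tends to zero. If $\mathsf{ADE}>0$, the naïve rule launches with probability tending to one, and launching has regret at most $D_-=\mathsf{Div}$. The case $\mathsf{ADE}<0$ is symmetric. If $\mathsf{ADE}=0$, both actions have regret at most $D_+=D_-$. ∎

*Proof of Proposition 4.1.* Let $F_z(t,X)$ be the expected number of bookings after time $t$ under global arm $z$, starting from $X$. Let $\mathbf 1_k$ be the $k$th unit vector. Couple copies started at $X$ and $X+\mathbf 1_k$, sharing arrivals and the releases of common listings.

By Assumption 3.1, each choice other than $k$, including leaving, is at least as likely in the second copy. So choices can be coupled to agree, except possibly when the first copy books $k$. If they then disagree, there are two cases. Either the second copy books some $j\ne k$, and the difference becomes $\mathbf 1_j$. Or it books nothing, and the copies merge with the first one booking ahead. They also merge when the extra listing is released. Thus
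$$w^z_k:=1+F_z(t,X+\mathbf 1_k)-F_z(t,X)\in[0,1].$$
For sold-out types, define $w^z_k$ arbitrarily in $[0,1]$.

Apply Dynkin's formula to $F_z$ along the experiment. Expected bookings under global arm $z$ exceed those in the experiment by $n(z-a)\mathbb E\langle w^z\cdot(p_1-p_0)\rangle$. Subtract the two cases. ∎

*Proof of Theorem 4.2.* For $u\in\{0,a,1\}$, put $f_u(k)=K\lambda p_u(k)/\tau$, and let $\mathbb E_u$ denote the stationary expectation. Flow balance gives $\nu_u:=\mathbb E_uX=\mathbb E_uf_u(X)$, and $\mathsf{GTE}_{ss}=\tau(\nu_1-\nu_0)/(K\lambda)$.

Since $f_u$ is nonincreasing and $f_u(K)=0$, there is a real $c_u\in[0,K]$ such that $f_u(k)\ge c_u$ for integers $k<c_u$, and $f_u(k)\le c_u$ for integers $k>c_u$. The generator applied to $(k-c_u)^2$ has stationary mean zero, which gives
$$\mathbb E_u(X-c_u)^2+\mathbb E_u\big[\,|f_u(X)-c_u|\,|X-c_u|\,\big]=\nu_u\le K. \tag{2}$$
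In particular, $|\nu_u-c_u|\le\sqrt K$.

Let $\delta=K\lambda\,\mathsf{ADE}_{ss}/\tau$, so that $\mathbb E_af_1=\nu_a+(1-a)\delta$. We claim that
$$d:=c_a-c_1\le(1-a)\delta^-+2\sqrt{K/a}. \tag{3}$$
We may assume $d>\sqrt{K/a}>1$. The least integer $\hat k>c_1$ then satisfies $\hat k<c_a$. For $k\le c_1$, monotonicity of $f_0$ gives
$$a(f_1(k)-c_1)\le a(f_1(k)-f_1(\hat k))\le f_a(k)-f_a(\hat k)\le f_a(k)-c_a,$$
and $|k-c_a|\ge d$. For $k>c_1$ we have $f_1(k)\le c_1$. So (2) implies
$$\mathbb E_af_1-c_1\le K/(ad)\le\sqrt{K/a}.$$
Together with $\nu_a\ge c_a-\sqrt K$, this proves (3).

The same argument with the greatest integer below $c_1$ gives $c_1-c_a\le(1-a)\delta^++2\sqrt{K/a}$. Exchanging the arms gives
$$-a\delta^--2\sqrt{K/(1-a)}\le c_a-c_0\le a\delta^++2\sqrt{K/(1-a)} .$$
Add these bounds, and replace $c_z$ by $\nu_z$ at a total cost of $2\sqrt K$. ∎

### B.2 Section 5

*Proof of Theorem 5.1.* Run the two experiments with the same randomness. They coincide until $X/K$ moves farther than $r$ from $x^a$, so Lemma A.2(b) proves (a).

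Twins share $x^a$ and $\Delta$. Theorem 4.1 therefore gives the containment and the "only if" statements in (b). Twins form a convex set. By Lemma A.1(b), the GTE is Lipschitz along segments in this set, uniformly in $T$. Its values thus form an interval.

Exchanging the arms exchanges $D_+$ and $D_-$, so it suffices to construct twins with low GTE. Define
$$\mu_j(t)=\max_{0\le s\le t}\Big\{-\int_s^te^{-\tau_j(t-u)}\lambda(u)\Delta_j(u)\,du\Big\}\ge0 .$$
For each small $r$, we construct a twin whose global paths satisfy, uniformly in $t$,
$$x'^{\,1}-x'^{\,0}\le-\mu+O(r). \tag{4}$$
Its GTE is then at most $-\mathcal B(\mu)/\ell+O(r)$. The continuous function $\mu$ vanishes identically only if $\Delta\ge0$ almost everywhere. So $D_->0$ implies $\mathcal B(\mu)>0$, which proves (b). If each $\Delta_j$ keeps one sign, then $\dot\mu_j=-\tau_j\mu_j+\lambda\Delta_j^-$. Hence $\mathcal B(\mu)=\ell D_-$, which proves (c).

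*Step 1: Construction.* Put $\beta=2JLr$. Take $r$ so small that $4r\le\eta$, $\beta\le\eta$, and $\lambda^*\beta/\tau_*\le\eta/2$. Choose smooth functions as follows:

- $\chi$ is the identity on $[-r,r]$, with $0\le\chi'\le1$, and $\chi'=0$ outside $(-2r,2r)$.
- $\varphi$ is nondecreasing, equal to 0 on $(-\infty,r]$ and 1 on $[2r,\infty)$.
- $\psi_j$ is nonincreasing, equal to 1 on $[0,\kappa_j-\eta/2]$ and 0 at $\kappa_j$.

Write $e=x-x^a(t)$ and $q_z(t,x)=p_z(t,x^a(t)+\chi(e))$, applying $\chi$ coordinatewise. The argument of $p_z$ lies in $\mathcal X$, and $\|q_z-p_z(t,x^a)\|\le\beta$. Define
$$p'_{1,j}=\psi_j(x_j)\big[q_{1,j}-((1-a)\Delta_j-\beta)^+\varphi(e_j)\big],\qquad p'_{0,j}=\psi_j(x_j)\big[q_{0,j}+a\Delta_j^+\varphi(-e_j)\big].$$

*Step 2: This is a twin.* It agrees with the original market when $\|e\|_\infty\le r$. The brackets are nonnegative, because $q_{1,j}\ge(\Delta_j-\beta)^+$. Their sums over $j$ are at most one, by headroom and $\beta\le\eta$.

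The Jacobian of each vector of brackets is $\nabla p_z\,\mathrm{diag}(\chi')$ plus a nonpositive diagonal matrix, so it has the required signs. Now multiply by the $\psi_j$, and consider column $k$. If $x_k\le\kappa_k-\eta/2$, the diagonal entry is unchanged, and the other entries shrink toward zero. Otherwise $e_k>2r$, so the off-diagonal entries vanish and the diagonal entry is nonpositive. Assumption 3.1 holds in both cases.

*Step 3: The global paths.* For $e=x'^{\,1}-x^a$, the construction gives
$$\dot e_j+\tau_je_j\le\lambda((1-a)\Delta_j+\beta)\ \text{ always},\qquad \dot e_j+\tau_je_j\le2\lambda\beta\ \text{ when }e_j\ge2r .$$
The second inequality shows that $e_j\le O(r)$ throughout. Integrate the first from $s$ to $t$, and optimize over $s$. This yields $e_j\le-(1-a)\mu_j+O(r)$.

For $e=x'^{\,0}-x^a$, we have $\dot e_j+\tau_je_j\le\lambda(|\Delta_j|+\beta)$. By headroom, $x'^{\,0}_j\le\kappa_j-\eta/2$, so $\psi_j=1$ along this path. Therefore
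$$\dot e_j+\tau_je_j\ge-\lambda(a\Delta_j+\beta)\ \text{ always},\qquad \dot e_j+\tau_je_j\ge-\lambda\beta\ \text{ when }e_j\le-2r .$$
As before, $e_j\ge a\mu_j-O(r)$. This proves (4).

In the stationary case, $x^a$ and $\Delta$ are constant, so the constructed twin is stationary. Letting $t\to\infty$ in (4) bounds its steady-state GTE by $-D_-+O(r)$. The containment in (b) passes to the limit $T\to\infty$. ∎

*Proof of Corollary 5.1.* Pass to a subsequence along which the launch probability tends to some $\theta$. By Theorem 5.1(a), the limit is $\theta$ in every twin. Twins near the two endpoints force regret at least
$$\max\{\theta D_-,(1-\theta)D_+\}.$$
This is at least $\mathsf{Div}/2$, and at least $\mathsf{Div}$ if $\theta\in\{0,1\}$.

For two twins, an estimator's expected absolute errors sum to at least the difference of their GTEs, up to $o(1)$. This gives the lower bound in (b). Finally, $\widehat{\mathsf{GTE}}/2$ converges to the midpoint of $[-D_-,D_+]$. ∎

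### B.3 Section 6

Both lower bounds rest on the following lemma.

**Lemma B.1.** *Consider a market with $\|p_0\|,\|p_1\|\le1-\eta$ everywhere, for some $\eta>0$. Fix $j$, $z$, $t\in(0,T)$ and $\varepsilon>0$, and suppose $\theta:=x^z_j(t)<\kappa_j-\varepsilon$. There is a market with a different GTE whose law $\mathbb P'$ satisfies, for every design and every event $F$ of the record,*
$$\mathbb P'(F)\ge\mathbb P\big(F\cap\{X_j(t)/K>\theta+\varepsilon\}\big)-o(1).$$

*Proof.* Choose $I=[t,t+s]\subset[0,T]$ so short that $|x^z_j-\theta|\le\varepsilon/4$ on $I$, and $(\lambda^*+\tau^*)s<\varepsilon/4$. Under any design, with probability tending to one, fewer than $\varepsilon K/4$ arrivals and releases occur in $I$.

Let $\zeta$ be smooth and nonincreasing, equal to 1 below $\theta+\varepsilon/4$ and 0 above $\theta+\varepsilon/2$. During $I$, add $\eta\zeta(x_j)$ to $p_{z,j}$. The result is a market. On the original path $x^z$, the added term equals $\eta$ throughout $I$. Lemma A.1(b), applied with the new market's secant matrix, shows that $\rho_z$ strictly increases. The other arm is unchanged.

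Run both markets with the same randomness. If $X_j(t)/K>\theta+\varepsilon$, then outside an event of vanishing probability, $X_j/K>\theta+\varepsilon/2$ throughout $I$. Hiding only increases the displayed state. So $\zeta=0$ at every state displayed during $I$, and the records coincide. ∎

*Proof of Theorem 6.1.* Take $J=2$, $\lambda=\tau_j=1$, $\kappa_j=1/2$ and $x_{\rm init}=0$. Let $\psi$ be smooth and nonincreasing, equal to 1 on $[0,1/3]$ and 0 at $1/2$. Set
$$p_0=\big(\psi(x_1)/4,\ \psi(x_2)/8\big),\qquad p_1=\big(\psi(x_1)/8,\ \psi(x_2)/4\big).$$
By symmetry, $\mathsf{GTE}=0$. At $t=T/2$, with $c=1-e^{-t}$, we have $x^1_1=c/8$ and $x^0_1=c/4$. Put $\varepsilon=c/32$. At least one of the events
$$\{X_1(t)/K>c/8+\varepsilon\},\qquad\{X_1(t)/K<c/4-\varepsilon\}$$
has probability at least $1/2$ for infinitely many $K$.

For the first event, Lemma B.1 supplies an alternative. For the second, use the mirror image of its proof. During a short interval $I$, multiply $p_{0,1}$ by a smooth nonincreasing function of $x_1$ that equals 1 below $c/4-\varepsilon/2$ and $1/2$ above $c/4-\varepsilon/4$. The Jacobian remains diagonal and nonpositive, and $\rho_0$ strictly decreases. Since nothing is hidden, the displayed state is $X/K$. So on the second event, the records again coincide up to probability $o(1)$.

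In either case, take $F$ to be the event that the test does not reject. The false negative probability is then at least $1/2$ minus the false positive probability, up to $o(1)$. A consistent estimator would separate the null from both fixed alternatives, so none exists. ∎

*Proof of Theorem 6.2.* Let $S^z_j$ count arm-$z$ requests for type $j$. Write $M^z$, $M^R$ and $M^{N,z}$ for the compensated processes of requests, releases by type, and arm-$z$ arrivals.

*Step 1: Virtual states.* Arm $z$ sees the state $\xi^z_j=\min(\kappa_j,\lfloor V^z_j\rfloor/K)$. A type-$j$ request is possible only when $V^z_j<\kappa_jK$, so $V^z_j<\kappa_jK+2$ always. Thus $y^z=V^z/K$ satisfies $\|\xi^z-y^z\|\le2J/K$.

Requests have intensity $\frac12K\lambda p_z(t,\xi^z)$. Releases and reserve decay together contribute drift $-\tau\circ(X+H^z)$. Hence
$$dV^z=\big(K\lambda p_z(t,\xi^z)-\tau\circ V^z\big)\,dt+2\,dM^z-dM^R .$$
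So Lemma A.2 applies to $y^z$ and $x^z$, with $m=(2M^z-M^R)/K$. Integrating also gives
$$2\|S^z(T)\|=K\mathcal B(y^z)+\mathbf 1\cdot M^R(T). \tag{5}$$
Finally, $|\bar Y(z)-2\|S^z(T)\|/n|\le|1-2N_z/n|$. Part (a) follows from (5) and Lemma A.2(a).

*Step 2: Declines.* Let $\bar H_j=(H^0_j+H^1_j)/2$ and $U_j=|V^1_j-V^0_j|/2$. Then $\bar H_j=U_j+\min_zH^z_j$. The process $\bar H_j$ decays at rate $\tau_j$, is unchanged by acceptances, and rises by one at each type-$j$ decline. Just after such a decline, $\min_zH^z_j<1$. It follows that
$$0\le\bar H_j(t)-\sup_{s\le t}e^{-\tau_j(t-s)}U_j(s)\le1 .$$
By Step 1, uniformly in probability,
$$\bar H_j(t)/K\to h_j(t):=\tfrac12\sup_{s\le t}e^{-\tau_j(t-s)}|x^1_j(s)-x^0_j(s)|,\qquad X/K\to\tfrac12(x^0+x^1)-h .$$
The number of declines is exactly $\mathcal B(\bar H)$. Also,
$$h_j(t)\le\tfrac12\int_0^te^{-\tau_j(t-u)}\lambda|b^1_j-b^0_j|\,du,$$
so $\mathcal B(h)/\ell\le\frac12\langle\|b^1-b^0\|\rangle$. Requests per customer converge to $(\rho_0+\rho_1)/2$. Subtracting the declines proves (c).

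*Step 3: Limit distribution.* Let $w^z$ be the weights from Lemma A.2(c), and set
$$W_z=2\int_0^Tw^z\cdot dM^z-2\rho_zM^{N,z}(T).$$
By (5) and Lemma A.2(c),
$$2\big(\|S^z(T)\|-\rho_zN_z\big)=W_z+\int_0^T(\mathbf 1-w^z)\cdot dM^R+o_p(\sqrt K).$$
Since $2N_z/n\to^p1$, we obtain
$$n(\widehat{\mathsf{GTE}}-\mathsf{GTE})=W_1-W_0+\int_0^T(w^0-w^1)\cdot dM^R+o_p(\sqrt K).$$

The three martingales on the right have bounded jumps and never jump together. By Steps 1 and 2, their predictable variations divided by $n$ have deterministic continuous limits. The martingale central limit theorem therefore applies.

At an arm-$z$ arrival, $W_z$ jumps by $2(w^z_j-\rho_z)$ if type $j$ is requested, and by $-2\rho_z$ otherwise. Since $w^z_j\in[0,1]$, its limiting variance is
$$2\Big\langle\sum_jb^z_j(w^z_j-\rho_z)^2+(1-\|b^z\|)\rho_z^2\Big\rangle\le2\rho_z\max(\rho_z,1-\rho_z)^2+2(1-\rho_z)\rho_z^2=2v(\rho_z).$$
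Since $|w^0_j-w^1_j|\le1$, the third martingale contributes at most
$$\rho_R:=\lim\frac1n\int_0^T\tau\cdot X\,dt=\lim R/n .$$
Thus $\sigma^2\le\bar\sigma^2:=2v(\rho_0)+2v(\rho_1)+\rho_R$, and $\bar\sigma^2$ is the limit of $n\widehat{\mathrm{Var}}$. Because $X\le V^z$, we have $\rho_R\le\rho_z+\|x_{\rm init}\|/\ell$ for both $z$.

Coverage follows when $\bar\sigma>0$. If $\bar\sigma=0$, the market starts empty and no request ever occurs, so the estimate is exact. ∎

*Proof of Theorem 6.3.* In Lemma B.1, let $F$ be the event that the estimate is closer to the original GTE than to the alternative one. Consistency gives $\mathbb P(F)\to1$ and $\mathbb P'(F)\to0$. Hence, for all $j$, $z$ and $t\in(0,T)$,
$$(X_j(t)/K-x^z_j(t))^+\to^p0 .$$
This extends to $t=T$, because the increase in $X_j$ over $[T-s,T]$ is at most the number of arrivals there. Accepted bookings equal $K\mathcal B(X/K)+O_p(\sqrt K)$. Bounded convergence and monotonicity of $\mathcal B$ now give the bound $\rho_\wedge+o_p(1)$.

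Suppose $b^1_j-b^0_j$ keeps one sign. Then $x^1_j-x^0_j$ has that sign too, so $\rho_\wedge=\langle\sum_j\min(b^0_j,b^1_j)\rangle$. The reserve design books at least this much by Theorem 6.2(c). It books at most this much because $X\le V^0\wedge V^1$.

Finally, let $\Phi^0,\Phi^1$ be the fundamental matrices of (1). Then
$$x^1(t)-x^0(t)=\int_0^t\big((1-a)\Phi^1(t,s)+a\Phi^0(t,s)\big)\lambda(s)\Delta(s)\,ds .$$
These matrices are nonnegative, so $(x^1-x^0)^\pm$ is at most the same integral with $\Delta^\pm$ in place of $\Delta$. Lemma A.1(b) gives
$$\rho_1-\rho_\wedge=\mathcal B\big((x^1-x^0)^+\big)/\ell\in[0,D_+],\qquad \rho_0-\rho_\wedge=\mathcal B\big((x^1-x^0)^-\big)/\ell\in[0,D_-].$$
Taking the minimum completes the proof. ∎
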